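# Regularization by modulated dispersion with and without strong non-resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert proved that strongly non-resonant dispersive equations, possibly with a completely resonant term, are locally well-posed in any Sobolev space if the modulation of the dispersion is irregular enough. We weaken his irregularity condition in the resonant case, and we make the result global for all such equations that conserve mass. We then remove strong non-resonance for the Wick-ordered cubic NLS, the case he left open. Under his type of hypothesis, this equation has a priori bounds and global solutions in $H^s(\mathbb T)$ for every $-3/2<s<0$, and is well-posed at a dense $G_\delta$ set of data. For exponentially irregular modulations we obtain global well-posedness at all data for $-1/2<s<0$, and invariance of white noise. The main tool is a comparison principle in frequency space.

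## 1. Introduction

We study
$$\partial_tu+\dot W_t\,\mathcal Lu+\mathcal N(u)=0,\qquad t\ge0,\quad x\in\mathbb T^d,$$
where $\mathcal L$ has symbol $i\varphi(k)$ with $\varphi$ real, and $W$ is continuous with $W_0=0$. Fix $\frac12<\gamma<1$. Following [CaG], $W$ is *$(\rho,\gamma)$-irregular* if, for every $T$,
$$\Big|\int_{t_1}^{t_2}e^{iaW_t}dt\Big|\le C_T|t_2-t_1|^\gamma\langle a\rangle^{-\rho}\qquad(a\in\mathbb R,\ t_1,t_2\in[0,T]).\tag{1.1}$$

### 1.1. Previous results

**Strongly non-resonant equations.** Chouk, Gubinelli, Li, Li and Oh [CGLLO] proved local well-posedness at arbitrarily low regularity for KdV, Benjamin–Ono and the intermediate long wave equation. For KdV with $\rho>3/4$ their range is $s\ge-\rho$. For mKdV they need $s\ge1/2$. Robert [R1] proved the general local theorem, including completely resonant perturbations.

Greco, Gubinelli, Liu and Oh [GGLO] proved global well-posedness at arbitrarily low regularity for KdV, and [AGT] treats a coupled KdV system. If $\gamma<(\sqrt5-1)/2$ and $\rho$ is large, the range in [GGLO] is
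$$s>-\frac{4\rho(2\gamma-1)+3(1-\gamma)^2}{2(-\gamma^2+3\gamma-1)},$$
which is smaller than the local range.

**Cubic NLS.** The Wick-ordered cubic NLS with dispersion $|D|^\alpha$ is strongly non-resonant only for $\alpha>2$, and [R1] asks what happens at $\alpha=2$. There the modulated equation is known to be well-posed in $L^2$ [CG] and in the critical Fourier–Lebesgue space [R2]. I know of no result covering a negative Sobolev space for rough $W$. For $W_t=t$ there is norm inflation when $s<-1/2$ [OW]. For $W_t=t$, Deya [D] uses integrability to construct a white noise flow in the defocusing case, without a uniqueness class.

### 1.2. Modulations

We use two variants of (1.1), closely related to the strong and exponential irregularity of [GG]. The first is
$$\Big|\int_{t_1}^{t_2}e^{i(aW_t+\omega t)}dt\Big|\le C_T|t_2-t_1|^\gamma\langle a\rangle^{-\rho}\langle\omega\rangle^\eta\qquad(a,\omega\in\mathbb R).\tag{1.2}$$
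Second, for $0<\theta<1$, we call $W$ *$\theta$-exponentially irregular* if the integral in (1.1) is at most $C_Te^{-c|a|^\theta}$. Interpolating with the bound $|t_2-t_1|$ then gives $C_T|t_2-t_1|^\gamma e^{-c|a|^\theta}$ with a smaller $c$. In particular, (1.1) holds for all $\rho$.

**Lemma 1.**

(a) Every $(\rho,\gamma)$-irregular path satisfies (1.2) with $\eta=1-\gamma$.

(b) Fractional Brownian motion of Hurst index $H$ almost surely satisfies (1.2) for all $\rho<(1-\gamma)/H$ and all $\eta>0$.

(c) The path $W_t=\sum_{n\ge2}(n\log^2n)^{-1}\operatorname{dist}(2^{n^2}t,2\mathbb Z)$ is $\theta$-exponentially irregular for every $\theta<1$.

### 1.3. Strongly non-resonant equations

Put $v_k=e^{iW_t\varphi(k)}\hat u_k$, and let $h^s$ be the space of Fourier coefficients of $H^s$. The equations of [R1] are
$$\dot v_k=\sum_{\mathbf k\in\Gamma,\ k_0=k}n(\mathbf k)e^{iW_t\Phi(\mathbf k)}\prod_{j=1}^mv_{k_j}^{\iota_j}+ir_k|v_k|^{m-1}v_k,\qquad v(0)=f.\tag{1.3}$$
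Here $\iota_j=\pm$, $v^+=v$, $v^-=\bar v$, and
$$\Gamma=\Big\{k_0=\sum_{j\ge1}\iota_jk_j\Big\},\qquad\Phi=\varphi(k_0)-\sum_{j\ge1}\iota_j\varphi(k_j).$$
Let $k^*$ and $k^{**}$ be the largest and third largest of $|k_0|,\dots,|k_m|$. The assumptions are
$$|n|\lesssim\prod_{j=0}^m\langle k_j\rangle^{\beta_j},\qquad\langle\Phi\rangle\gtrsim\langle k^*\rangle^{\alpha_1}\langle k^{**}\rangle^{\alpha_2}\ \text{ on }\operatorname{supp}n,\qquad r_k\in\mathbb R,\quad|r_k|\lesssim\langle k\rangle^b,$$
with $\alpha_1>0$ and $\alpha_2,\beta_j,b\ge0$.

If $r\ne0$, then $m\ge3$ is odd and we set $\nu=\max(b-(m-1)s,0)$. If $r=0$, we set $b=\nu=0$. For real-valued or mean-zero problems, we work in the corresponding invariant subspace.

Let $B_j$ be the sum of the $j$ largest of $\beta_1,\dots,\beta_m$. Our local condition is
$$\begin{aligned}
\alpha_1\rho&>\eta\nu+\max(\beta_0+B_1+\nu,\ B_2-2s),\\
(\alpha_1+\alpha_2)\rho&>\eta\nu+B_j-js+(j-2)\tfrac d2&&(3\le j\le m),\\
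(\alpha_1+\alpha_2)\rho&>\eta\nu+\beta_0+B_j-(j-1)s+(j-2)\tfrac d2+\max(\nu,\tfrac d2)&&(2\le j\le m).
\end{aligned}\tag{1.4}$$

Call the equation *conservative* if $\operatorname{Re}\langle\mathcal N(u),u\rangle_{L^2}=0$ for trigonometric polynomials $u$. For a kernel $\mathcal K\ge0$ on $\Gamma$, let $\|\mathcal K\|_\Gamma$ be the norm of the form $\sum_\Gamma\mathcal K\prod_{j=0}^ma^j_{k_j}$ on $(\ell^2)^{m+1}$.

**Theorem A.** Let $s\in\mathbb R$, and assume (1.2) and (1.4).

(i) Equation (1.3) is locally well-posed in $H^s$, with uniqueness in the class $X^s$ of Section 3. For some $\varepsilon>0$, the sequence $v_k(t)-e^{ir_k|f_k|^{m-1}t}f_k$ stays bounded in $h^{s+\varepsilon}$ on the local existence interval.

(ii) Suppose also that the equation is conservative and that
$$\big\||n|\langle\Phi\rangle^{-\rho}\langle k^*\rangle^\kappa\big\|_\Gamma<\infty\quad\text{for some }\kappa>b+2(m-1)\max(-s,0).\tag{1.5}$$
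Then it is globally well-posed in $H^s$.

By Young's convolution inequality, the norm in (1.5) is finite when $\kappa<\alpha_1\rho-\sum_j\beta_j-(m-1)d/2$. Hence **every conservative equation in Robert's class is globally well-posed in any given $H^s$ once $\rho$ is large enough.**

For $r\neq0$ and $s<b/(m-1)$, condition (1.4) with $\eta=1-\gamma$ is weaker than assumption $(A_\rho^*)$ of [R1]. The first three lines of that assumption imply our first two. Its last line with $L=m$, reading $\beta^*_{m+1}=0$, gives
$$(\alpha_1+\alpha_2)\rho>\beta_0+B_m+b-ms+(m-1)\tfrac d2+(2-\gamma)\nu,\tag{1.6}$$
whose right side exceeds those of our third line.

**Corollary.** Assume (1.2).

(a) Let $\mathcal N(u)=\partial_x(u^2)$ for real mean-zero $u$ on $\mathbb T$. Suppose $\varphi$ is odd and $\langle\Phi\rangle\gtrsim(k^*)^\alpha\min_j|k_j|$. Then the equation is globally well-posed in $H^s$, $s\le0$, if
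$$\alpha\rho\ge\max(1,-2s)\quad\text{and}\quad-s<\gamma\big((\alpha+1)\rho-\tfrac32\big).$$

(b) The Wick-ordered cubic NLS with $\alpha>2$ is globally well-posed in $H^s$, $s\le0$, if $\rho>\frac12$ and $(\alpha-2)\rho>2(2+\eta)|s|$.

(c) The Wick-ordered mKdV is locally well-posed in $H^s$, $s<\frac12$, if
$$\rho>\max\big\{(2+\eta)\nu,\ \tfrac34+\tfrac12(1+\eta)\nu\big\},\qquad\nu=1-2s.$$
It is globally well-posed if also $s\le0$.

Part (a) covers KdV ($\alpha=2$), Benjamin–Ono ($\alpha=1$) and their fractional versions. For $\rho\ge3/2$ the second inequality follows from the first, so (a) is the *entire* range $s\le0$ of the local theory in [R1, CGLLO]. For KdV it contains the range of [GGLO] and removes the gap described in Section 1.1.

For fractional Brownian modulation and $s<0$, the other two parts compare as follows.

| Equation | [R1], from (1.6) | This paper |
|---|---|---|
| Wick NLS, $\alpha>2$ | local, $s>\frac16-\frac{\alpha-2}{12H}$ | global, $s>-\frac{\alpha-2}{8H}$ |
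| Wick mKdV | local, $s>\frac34-\frac1{12H}$ | global, $s>\frac12-\frac1{8H}$ |

For ordinary Brownian motion, (c) lowers the local mKdV range from $s\ge1/2$ to $s>1/4$.

### 1.4. Without strong non-resonance

Consider
$$i\partial_tu=\dot W_t|D|^\alpha u\pm\Big(|u|^2-\frac1\pi\int_0^{2\pi}|u|^2dx\Big)u$$
on $\mathbb T$. In the variables $v_k$ it reads
$$i\dot v_k=\pm\Big(\sum_{hl\ne0}e^{iW_t\Phi}v_{k+h}\bar v_{k+h+l}v_{k+l}-|v_k|^2v_k\Big),\tag{1.7}$$
where
$$\Phi=|k|^\alpha-|k+h|^\alpha+|k+h+l|^\alpha-|k+l|^\alpha=\alpha(\alpha-1)\int_0^h\!\!\int_0^l|k+x+y|^{\alpha-2}dy\,dx.\tag{1.8}$$

In Theorem B, a *solution* on $[0,T]$ is a function $v\in C([0,T];h^s)$ with $\|v_k\|_{C^\gamma}\lesssim\langle k\rangle^7$ that satisfies (1.7) integrated in time term by term. The resulting series converges absolutely (Section 5).

**Theorem B.** Let $1<\alpha\le2$ and $-\frac32(\alpha-1)<s<0$. Let $W$ be $(\rho,\gamma)$-irregular with $\rho>96/(3(\alpha-1)+2s)$.

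(i) Every $f\in h^s$ has a global solution. There is $\delta>0$ such that every solution on $[0,T]$ satisfies
$$\Big|\sum_k(K^2+k^2)^s\big(|v_k(t)|^2-|f_k|^2\big)\Big|\le C(\|f\|_{h^s},T)K^{-\delta}\qquad(K\ge1).\tag{1.9}$$

(ii) The data with a unique solution form a dense $G_\delta$ subset of $h^s$ containing $h^{1/4}$. If $f$ is such a datum and $f^i\to f$ in $h^s$, then any solutions with data $f^i$ converge in $C([0,T];h^s)$ to the solution with datum $f$.

(iii) If $W$ is $\theta$-exponentially irregular and
$$s>\frac{2-\alpha}4-\frac{\theta(\alpha-1)}2,$$
then every datum has a unique solution. Thus the equation is globally well-posed in $H^s$.

(iv) Let $\alpha=2$, $s=-1$, and let $W$ be $\theta$-exponentially irregular. Every datum with $|f_k|\lesssim\langle k\rangle^{\sigma_0}$, where $0\le\sigma_0<\theta/3$, has a unique global solution. White noise is invariant under this flow.

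For the usual cubic NLS, parts (i) and (ii) reach every $s>-3/2$, one derivative below the unmodulated scaling threshold. They apply to fractional Brownian motion with small $H$. With the path of Lemma 1(c), part (iii) covers all of $-1/2<s<0$.

I do not prove uniqueness for *all* data under (1.1) alone when $\alpha\le2$, and I do not claim that the exponents are optimal.

**Origin of the ideas.** Section 3 uses a data-dependent gauge in the spirit of [TT, BLLZ]. Section 4 is the $I$-method [CKSTT] without rescaling. In Section 5, the second primitive of $|v_k|^2$ in $k$ obeys an inequality modelled on the dual porous medium equation $\partial_tU=(\Delta U)^2$ (see [V]). Section 6 follows the approach to infinite lattices of [LLL].

## 2. Preliminaries

For $I=[t_0,t_0+\tau]$, let $[g]_I$ be the $\gamma$-Hölder seminorm and set $\|g\|_I=\sup_I|g|+\tau^\gamma[g]_I$. This norm is submultiplicative. If $g(t_0)=0$, then $\|g\|_I\le2\tau^\gamma[g]_I$.

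Since $2\gamma>1$, Young's inequality for Stieltjes integrals [Y] gives, for continuous $E$,
$$\Big[\int_{t_0}^\cdot Eg\Big]_I\le C\Big[\int_{t_0}^\cdot E\Big]_I\|g\|_I.\tag{2.1}$$
All our series of time integrals converge absolutely in $C^\gamma$. Their partial sums are $C^1$, so (2.1) allows the product rule to be applied term by term.

If $\Theta$ is real and Lipschitz, (1.1) implies
$$\Big[\int_{t_0}^\cdot e^{i(aW+\Theta)}\Big]_I\lesssim\langle a\rangle^{-\rho}\big(1+\tau\|\dot\Theta\|_\infty\big)^{1-\gamma}.\tag{2.2}$$
To see this, split any subinterval of $I$ into $\lceil1+\tau\|\dot\Theta\|_\infty\rceil$ equal pieces. On each piece $e^{i\Theta}$ has norm at most $2$. Apply (2.1) and sum.

Finally, for nonnegative sequences,
$$\sum_{k,h,l}G(h,l)\,a^0_ka^1_{k+h}a^2_{k+h+l}a^3_{k+l}\le\|G\|_{\ell^2}\prod_{j=0}^3\|a^j\|_{\ell^2}.\tag{2.3}$$
This is Cauchy–Schwarz applied to $Ga^0$ and $a^1a^2a^3$.

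**Proof of Lemma 1.** Part (a) is (2.2).

(b) Let $|a|\ge1$, $\tau=|a|^{-1/H}$, $X_t=e^{i(aW_t+\omega t)}$ and $Y=\int_{t_1}^{t_2}X_t\,dt$. In the filtration of the moving-average representation, $W_t$ given $\mathcal F_{t'}$ is Gaussian with variance $c(t-t')^{2H}$. Hence
$$\int_{t'}^\infty|\mathbb E[X_t\mid\mathcal F_{t'}]|\,dt\lesssim\tau.$$
So the martingale $\mathbb E[Y\mid\mathcal F_{t_1+j\tau}]$ has initial value and increments $O(\tau)$. Azuma's inequality gives
$$\mathbb P\big(|Y|>y\sqrt{(t_2-t_1)\tau}\big)\le Ce^{-cy^2},$$
the case $t_2-t_1\le\tau$ being trivial.

The integral $Y$ is Lipschitz in $(a,\omega,t_1,t_2)$, with a constant depending only on $T$ and $\sup_{[0,T]}|W|$. For dyadic $R$, take a union bound over a net of mesh $R^{-1/H}$ in the region $|a|,|\omega|\le R$. Borel–Cantelli gives, almost surely,
$$|Y|\lesssim\sqrt{\log(2+|a|+|\omega|)}\,|t_2-t_1|^{1/2}\langle a\rangle^{-1/(2H)}.$$
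This is trivial for $|a|\le1$. Interpolation with $|Y|\le|t_2-t_1|$ proves (b).

(c) Let $\epsilon_n=(n\log^2n)^{-1}$, let $W^n$ be the partial sums, and put $J_n=\int_{t_1}^{t_2}e^{iaW^n_t}dt$. On each cell of the grid $2^{-n^2}\mathbb Z$, the function $W^{n-1}$ varies by $O(4^{-n})$, while the $n$th term traverses $[0,\epsilon_n]$ linearly. Therefore
$$J_n=J_{n-1}\int_0^1e^{ia\epsilon_ny}dy+O_T(\langle a\rangle4^{-n}).$$
The last integral has modulus at most $1$, and at most $1/2$ if $|a|\epsilon_n\ge4$. For large $|a|$ the latter holds for all $n\le n_a$, where $n_a\gtrsim|a|/\log^2|a|$. Thus $|\lim_n J_n|\lesssim\langle a\rangle2^{-n_a}$. ∎

## 3. Proof of Theorem A(i)

Set $\|a\|_Z=\|a\|_{h^s}+\sup_k\langle k\rangle^{s+\nu}|a_k|$. We use (1.4) only through the following estimate, for some $\varepsilon>0$:
$$\Big\|\Big(\sum_{k_0=k}|n|\langle\Phi\rangle^{-\rho}\langle k^*\rangle^{\eta\nu+\varepsilon}\prod_{j=1}^m|a^j_{k_j}|\Big)_k\Big\|_Z\lesssim\prod_{j=1}^m\|a^j\|_{h^s}.\tag{3.1}$$

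**Proof of (3.1).** Decompose all frequencies dyadically and fix their order $P_0\sim P_1\ge\dots\ge P_m$. Put $P_{m+1}=1$. For the $h^s$ norm, use duality and put the two highest frequencies in $\ell^2$. For the supremum, put the two highest inputs in $\ell^2$. Each remaining factor goes in $\ell^1$, at a cost $P^{d/2}$.

Each resulting bound is a product of powers of the ratios $P_i/P_{i+1}$, $1\le i\le m$. The exponent of $P_i/P_{i+1}$ is the power of $N$ obtained by setting the highest $i+1$ frequencies equal to $N$ and the others equal to $1$. Apart from $\eta\nu+\varepsilon$ and the gain from $\Phi$, this power is at most:

- $\beta_0+B_1+\nu$, if the output and one input are high;
- $\beta_0+B_j-(j-1)s+(j-2)\frac d2+\max(\nu,\frac d2)$, if the output and $j\ge2$ inputs are high;
- $B_j-js+(j-2)\frac d2$, if the output is low and $j\ge2$ inputs are high.

The gain is $\alpha_1\rho$ if exactly two frequencies are high, and $(\alpha_1+\alpha_2)\rho$ otherwise. By (1.4), all exponents are negative for small $\varepsilon$, so the dyadic sums converge.

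**The solution class.** On $I=[t_0,t_0+\tau]$, put $\omega_k=r_k|v_k(t_0)|^{m-1}$, so that $|\omega_k|\lesssim\langle k\rangle^\nu$. Put $y_k=e^{-i\omega_k(t-t_0)}v_k$. We say $v\in X^s(I)$ if $(\|y_k\|_I)_k\in h^s$. Below we take $t_0=0$ and $\tau\le1$, and constants depend on $\|f\|_{h^s}$.

**Existence.** Write
$$y_k=e^{i\psi_k}(f_k+z_k),\qquad\psi_k(t)=r_k\int_0^t\big(|f_k+z_k|^{m-1}-|f_k|^{m-1}\big)dt'.$$
With $\Omega=\sum_{j\ge1}\iota_j\omega_{k_j}-\omega_{k_0}$, equation (1.3) becomes $z=\Psi(z)$, where
$$\Psi(z)_k(t)=\sum_{k_0=k}n(\mathbf k)\int_0^te^{i(W_{t'}\Phi+\Omega t')}e^{-i\psi_k}\prod_{j=1}^my_{k_j}^{\iota_j}\,dt'.$$
Use the norm $\|z\|=\|(\|z_k\|_I)_k\|_Z$. For $z,\tilde z$ in the unit ball,
$$|\dot\psi_k-\dot{\tilde\psi}_k|\lesssim\langle k\rangle^{b-(m-2)s}|z_k-\tilde z_k|\lesssim\|z-\tilde z\|.$$
Thus $\|e^{i\psi_k}\|_I\lesssim1$ and $\|e^{i\psi_k}-e^{i\tilde\psi_k}\|_I\lesssim\|z-\tilde z\|$, uniformly in $k$.

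Since $|\Omega|\lesssim\langle k^*\rangle^\nu$, estimates (1.2), (2.1) and (3.1) give
$$\|\langle k\rangle^\varepsilon\Psi(z)\|\le C\tau^\gamma,\qquad\|\Psi(z)-\Psi(\tilde z)\|\le C\tau^\gamma\|z-\tilde z\|.$$
So $\Psi$ is a contraction for small $\tau$. The first bound also gives $|\psi_k|\lesssim\langle k\rangle^{-\varepsilon}$, which proves the smoothing statement.

**Uniqueness.** Let $v\in X^s(I)$ be any solution. The resonant term does not change $|v_k|^2$. Hence (1.2), (2.1) and (3.1) give
$$\big||v_k(t)|^2-|f_k|^2\big|\lesssim\|y_k\|_I\langle k\rangle^{-s-\nu}\lesssim\langle k\rangle^{-2s-\nu}.$$
Since $m\ge3$ when $r\ne0$, the quantity $\dot\psi_k=r_k(|v_k|^{m-1}-|f_k|^{m-1})$ is bounded uniformly in $k$. Therefore $z=e^{-i\psi}y-f$ solves $z=\Psi(z)$ and has norm $O(\tau'^\gamma)$ on $[0,\tau']$. For small $\tau'$ it is the fixed point above.

The bound on $\dot\psi_k$ also shows that changing the starting time changes $\omega_k$ by $O(1)$. So solutions in $X^s$ can be restricted and concatenated, and uniqueness propagates over $I$.

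**Continuity.** Let $f^i\to f$ in $h^s$. The sequences $(\|z^i_k\|_I)_k$ are bounded in $h^{s+\varepsilon}$, so $(z^i)$ is precompact in $C(I;h^s)$. Terms with $k^*>K$ contribute $O(K^{-\varepsilon})$ to $\Psi$, uniformly in $i$. Hence every limit point is the fixed point for $f$. Thus each $v^i_k$ converges uniformly, and the identity $|v^i_k|=|f^i_k+z^i_k|$ controls the tails. ∎

If $r=0$, then (3.1) with $\varepsilon=0$ suffices for well-posedness, because $\Psi$ is Lipschitz in $f$. Smooth solutions belong to $X^s$, so by continuity our flow agrees with that of [R1] where both are defined.

## 4. Global solutions and examples

### Proof of Theorem A(ii)

Fix $T$. It suffices to bound the $h^s$ norm up to time $T$. For large $N$, set
$$\sigma=\max(-s,0),\qquad\mu_k=\max(1,|k|/N)^s,\qquad x=\max(1,k^*/N).$$
Let $\Lambda=\langle k^*\rangle^bx^{(m-1)\sigma}$ if $r\ne0$, and $\Lambda=1$ otherwise. Define
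$$\mathcal K=|n|\langle\Phi\rangle^{-\rho}\Lambda^{1-\gamma}\frac{\mu_{k_0}}{\mu_{k_1}\cdots\mu_{k_m}}.$$
The last quotient is $O(x^{m\sigma})$. We have $1-\gamma<1/2$, and $m\ge3$ if $r\ne0$. Therefore
$$\mathcal K\lesssim|n|\langle\Phi\rangle^{-\rho}\langle k^*\rangle^bx^{2(m-1)\sigma}.$$
By (1.5), with $\kappa'=\kappa-b$ and uniformly in $N$,
$$\|\mathcal K\|_\Gamma\lesssim1,\qquad\|\mathcal K1_{k^*>N}\|_\Gamma\lesssim N^{-\kappa'},\qquad\kappa'>(m-1)\sigma/\gamma.\tag{4.1}$$

Let $A=1+2\|\mu f\|_{\ell^2}\lesssim N^\sigma$. Suppose that $\|\mu v(t)\|_{\ell^2}\le A$ on $[0,T']$, where $T'\le T$. Put
$$\Theta_k=r_k\int_0^t|v_k|^{m-1}dt',\qquad w_k=e^{-i\Theta_k}v_k.$$
The equation for $w$ has no resonant term. In each interaction, $|\dot\Theta_{k_j}|\lesssim A^{m-1}\Lambda$.

For $I=[t_0,t_0+\tau]\subset[0,T']$ with $\tau\le\tau_0=cA^{-(m-1)/\gamma}$, let $Y=\|(\mu_k\|w_k\|_I)_k\|_{\ell^2}$. By (2.1), (2.2) and (4.1),
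$$Y\le A+C\tau^\gamma Y^m.$$
The local theory shows that $Y$ is finite. Each $w_k$ is a $C^\gamma$-limit of $C^1$ functions, so $Y$ is continuous in $\tau$, with $Y\le A$ at $\tau=0$. For small $c$ it follows that $Y\le2A$.

The increment of $\|\mu v\|_{\ell^2}^2$ over $I$ equals
$$2\operatorname{Re}\sum_\Gamma\mu_{k_0}^2n(\mathbf k)\int_Ie^{iW_t\Phi}\bar v_{k_0}\prod_{j=1}^mv_{k_j}^{\iota_j}\,dt.\tag{4.2}$$
The terms with $k^*\le N$ cancel because the equation is conservative. By (2.1), (2.2) and (4.1), the rest is
$$O(\tau^\gamma N^{-\kappa'}A^{m+1})=O(N^{-\kappa'}A^2).$$
There are $O_T(N^{(m-1)\sigma/\gamma})$ such intervals. For $N$ large, the total increment is at most $A^2/4$. Thus $\|\mu v(t)\|_{\ell^2}^2\le A^2/2$ on $[0,T']$, and the bootstrap closes. ∎

### Proof of the Corollary

**(a)** Put $p=\min_j|k_j|$ and $q=k^*$. Since $2\sigma\le\alpha\rho$, the function $q^{-\alpha\rho}\mu_q^{-2}$ is nonincreasing. If the output has the smallest frequency, then
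$$\mathcal K\lesssim\mathcal K':=p^{1-\rho}\mu_p\,q^{-\alpha\rho}\mu_q^{-2}\le p^{1-(\alpha+1)\rho}\mu_p^{-1}.$$
Otherwise $\mathcal K\lesssim q^{1-\alpha\rho}p^{-\rho}\mu_p^{-1}$, which has the same final bound because $\alpha\rho\ge1$.

A kernel bounded by $G(p)$ has norm $O(\|G\|_{\ell^2})$. Since $\mu_p^{-1}\le p^\sigma$ and $\sigma<(\alpha+1)\rho-\frac32$, we get $\|\mathcal K\|_\Gamma\lesssim1$. The case $N=1$ is (3.1) with $\varepsilon=0$.

As $u$ is real, we can symmetrize (4.2) over $k_0+k_1+k_2=0$. Its multiplier becomes a constant times $\sum_jk_j\mu_{k_j}^2$. This vanishes for $q\le N$, and is $O(p\mu_p^2)$ by the mean value theorem. So $\mathcal K'1_{q>N}$ may replace $\mathcal K1_{k^*>N}$ in (4.1). It is bounded by
$$N^{-\alpha\rho}p^{1-\rho}\quad(p\le N),\qquad p^{1-(\alpha+1)\rho}(p/N)^\sigma\quad(p>N).$$
Thus we may take any $\kappa'<\min(\alpha\rho,(\alpha+1)\rho-\frac32)$. By hypothesis this minimum exceeds $\sigma/\gamma$.

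**(b) and (c).** For NLS with $\alpha>2$, formula (1.8) gives $|\Phi|\gtrsim(k^*)^{\alpha-2}|hl|$, because $|k+x+y|\ge k^*/2$ on a fixed proportion of the rectangle.

For mKdV, $|\Phi|=3|k_1+k_2||k_2+k_3||k_1+k_3|\neq0$, and the largest factor is $\gtrsim k^*$. After permuting inputs, the frequencies are $(k,k+h,-k-h-l,k+l)$, with $|\Phi|\gtrsim k^*|hl|$.

In both cases,
$$|n|\langle\Phi\rangle^{-\rho}\lesssim\langle k^*\rangle^{-\kappa}|hl|^{-\rho},$$
where $(\kappa,b)=((\alpha-2)\rho,0)$ or $(\rho-1,1)$. The hypotheses give $\kappa>(1+\eta)\nu-2s$. If $s\le0$, or if all $|k_j|\ge k^*/2$, then
$$\langle k_0\rangle^{s+\nu}\prod_{j=1}^3\langle k_j\rangle^{-s}\lesssim\langle k^*\rangle^{\nu-2s}.$$
For these terms (2.3) proves (3.1), even with target $h^{s+\nu}$. If $s\le0$, it also proves (1.5), since $\kappa>\nu-2s=b-4s$.

It remains to treat mKdV with $0<s<1/2$ when some $|k_j|<k^*/2$. Then $|hl|\gtrsim k^*$, and the last displayed weight is $O(\langle k^*\rangle^\nu)$. The full kernel is
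$$O\big(\langle k^*\rangle^{3/2+(1+\eta)\nu+2\varepsilon-2\rho}|hl|^{-1/2-\varepsilon}\big).$$
The exponent of $\langle k^*\rangle$ is negative for small $\varepsilon$, so (2.3) applies again. ∎

## 5. A comparison principle in frequency space

Assume the hypotheses of Theorem B. Fix
$$16/\rho<\delta\le\tfrac16\big(3(\alpha-1)+2s\big).$$
Then $\delta<(\alpha-1)/2$ and $(\alpha-1)\rho>32$. Write $Q=\max(|h|,|l|)$. By (1.8),
$$|\Phi|\gtrsim|hl|(|k|+Q)^{\alpha-2}.\tag{5.1}$$
Considering $Q\le\lambda$ and $Q>\lambda$ separately, we obtain for $\lambda\ge1$:
$$|k|\lesssim\lambda+Q,\quad|hl|>\lambda^{2-\alpha+\delta}\quad\Longrightarrow\quad|\Phi|\gtrsim(\lambda+Q)^\delta.\tag{5.2}$$

A solution satisfies $|v_k|\lesssim\langle k\rangle^{3/2}$. For $|k|\lesssim Q$, the cubic and quartic products below therefore have $C^\gamma$ norms $O(Q^{10})$ and $O(Q^{12})$, while $\langle\Phi\rangle^{-\rho}\lesssim Q^{-32}$. By (2.1), all our series converge absolutely.

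A *Galerkin solution* vanishes for $|k|>n$ and satisfies (1.7) for $|k|\le n$. It conserves the $\ell^2$ norm, so it is global. All estimates in this section also hold for Galerkin solutions, uniformly in $n$.

### 5.1. The double flux

Let
$$G_{k,h,l}=\operatorname{Im}\big(e^{iW_t\Phi}\bar v_kv_{k+h}\bar v_{k+h+l}v_{k+l}\big).$$
Then
$$|v_k(t)|^2-|f_k|^2=\pm2\sum_{hl\neq0}\int_0^tG_{k,h,l},\qquad G_{k+h,-h,l}=G_{k+l,h,-l}=-G_{k,h,l}.$$
Define
$$c_j(k,h,l)=\tfrac12\big(|k-j|-|k+h-j|+|k+h+l-j|-|k+l-j|\big),$$
$$D_j(t)=\pm\tfrac12\sum_k\sum_{hl\ne0}c_j(k,h,l)\int_0^tG_{k,h,l}.$$
The coefficient $c_j$ vanishes unless $j$ lies strictly between the smallest and largest of the four frequencies. In that case all four lie within $2Q$ of $j$. Moreover,
$$|c_j|\le\min(|h|,|l|),\qquad\sum_k|c_j|\le2|hl|.\tag{5.3}$$

Write $\Delta_Rg_j=g_{j+R}+g_{j-R}-2g_j$ for integers $R\ge0$. Since $\Delta_1\frac12|k-j|=1_{j=k}$, the symmetries of $G$ give
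$$\Delta_1D_j(t)=|v_j(t)|^2-|f_j|^2.\tag{5.4}$$
Consequently, the local mass $P_t(j,R)=\sum_k(R-|k-j|)_+|v_k(t)|^2$ satisfies
$$P_t(j,R)=P_0(j,R)+\Delta_RD_j(t).\tag{5.5}$$

### 5.2. A self-improving estimate

**Proposition 2.** Let $-\frac14\le\sigma\le-s$, $N\ge8$ and $\lambda_j=N+|j|$. Suppose a solution on $I=[0,T']\subset[0,T]$ satisfies, for all $j$ and all $t\in I$,
$$\sum_{|k-j|\le\lambda_j/2}|f_k|^2\le A\lambda_j^{2\sigma},\qquad|D_j(t)|\le A\lambda_j^{2\sigma+1}.\tag{5.6}$$
Then
$$\sum_{|k-j|\le\lambda_j/4}|v_k(t)|^2\le C\lambda_j^{2\sigma},\qquad[v_j]_I\le C\lambda_j^7,\qquad|D_j(t)|\le C\lambda_j^{2\sigma+1-\delta}.\tag{5.7}$$
The constant depends on $A,T,W$ and the exponents, but not on $N$, $T'$ or $v$.

**Proof.** *Step 1: mass and time regularity.* The first bound follows from (5.5) with $R=\lfloor\lambda_j/2\rfloor$. In particular, $|v_k|\lesssim\lambda_k^{3/2}$.

Let $S=\sup_k\lambda_k^{-7}[v_k]_I$, which is finite, and let $\Lambda\ge1$. In (1.7), estimate the resonant term and the terms with $Q\le\Lambda\lambda_k$ by absolute values. They contribute $O((\Lambda\lambda_k)^{2+9/2})$ to $[v_k]_I$. By (2.1) and (5.1), the remaining terms contribute at most
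$$C(1+S)\sum_{Q>\Lambda}Q\cdot Q^{10-32}\le C(1+S)/\Lambda.$$
Thus $S\le C\Lambda^7+C(1+S)/\Lambda$. A large fixed $\Lambda$ gives $S\le C$.

*Step 2: splitting the flux.* Fix $j_0$, and put $\lambda=\lambda_{j_0}$ and $L=\lceil\lambda^{2-\alpha+\delta}\rceil$. The last bound in (5.7) is trivial for bounded $\lambda$. So assume that $\lambda$ is large, and in particular that $3L\le\lambda/8$.

For $|j-j_0|\le\lambda/4$, let $E_j$ be the part of $D_j$ with $|hl|>L$. By Step 1, (2.1), (5.2) and (5.3),
$$|E_j(t)|\lesssim\sum_{h,l}|hl|(\lambda+Q)^{12-\delta\rho}\lesssim\sum_{Q\geq1}Q^{15-\delta\rho}\lesssim1.\tag{5.8}$$

The remainder $D_j-E_j$ is a finite sum, so it is $C^1$ in time. We have $\sum_{0<|hl|\le L}\min(|h|,|l|)^2\lesssim L^2$. Hence (2.3) gives
$$|\partial_t(D_j-E_j)|\lesssim L\Big(\sum_{|k-j|\le2L}|v_k|^2\Big)^2\le L^{-1}P_t(j,3L)^2.\tag{5.9}$$

*Step 3: comparison.* Suppose that $a>0$ and $B\ge0$ satisfy, for all $t\in I$,
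$$P_t(j_0,R)\le aR^2+B\quad(R\le\lambda/4),\qquad|D_j(t)|\le\frac{a\lambda^2}{128}\quad(|j-j_0|\le\lambda/4).\tag{5.10}$$
We claim that
$$|D_{j_0}(t)|\le B+C(1+a^2L^3).\tag{5.11}$$

Fix $t_0\in I$. Define $U(t_0)$ by
$$\Delta_1U_j(t_0)=|v_j(t_0)|^2,\qquad U_{j_0}(t_0)=0,\qquad U_{j_0+1}(t_0)=U_{j_0-1}(t_0).$$
This sequence is convex and nonnegative, and $\Delta_RU_{j_0}(t_0)=P_{t_0}(j_0,R)$. Therefore $U_{j_0\pm R}(t_0)\le aR^2+B$ for $R\le\lambda/4$.

Put $U_j(t)=U_j(t_0)+D_j(t)-D_j(t_0)$. By (5.5), $\Delta_RU_j(t)=P_t(j,R)$. On the compact set $|j-j_0|\le\lambda/4$, $t\in I$, consider
$$F_j(t)=U_j(t)-E_j(t)+E_j(t_0)-2a(j-j_0)^2-B-M|t-t_0|,$$
where $M=C_*(1+a^2L^3)$.

At $t=t_0$ we have $F\le0$. For $|j-j_0|\ge\lambda/8$, (5.10) gives $|D_j(t)-D_j(t_0)|\le a(j-j_0)^2$. By (5.8), $F\le C$ there.

Suppose the maximum of $F$ is attained at $(j,t)$ with $t\ne t_0$ and $|j-j_0|<\lambda/8$. Then $\Delta_{3L}F_j(t)\le0$, so
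$$P_t(j,3L)\le36aL^2+C.$$
If $C_*$ is large, (5.9) gives $|\partial_t(U_j-E_j)|<M$ at this point. Moving $t$ slightly towards $t_0$ then increases $F_j$, a contradiction.

Hence $F\le C$ everywhere. At $j=j_0$ this says
$$D_{j_0}(t)-D_{j_0}(t_0)\le B+MT+C.$$
Since $t$ and $t_0$ are arbitrary and $D(0)=0$, claim (5.11) follows.

*Step 4: choice of parameters.* Step 1 gives $P_t(j_0,R)\le C\lambda^{2\sigma}R$ for $R\le\lambda/4$. Together with (5.6), this shows that (5.10) holds for large $\lambda$ with
$$a=\lambda^{2\sigma-1+\delta},\qquad B=C\lambda^{2\sigma+1-\delta}.$$
Since $6\delta\le3(\alpha-1)-2\sigma$,
$$a^2L^3\lesssim\lambda^{4\sigma+4-3\alpha+5\delta}\le\lambda^{2\sigma+1-\delta}.$$
Also $2\sigma+1-\delta>0$. So (5.11) proves the last bound in (5.7). ∎

### 5.3. Proof of Theorem B(i)

Take $\sigma=-s$. The first condition in (5.6) holds for all $N$ with $A=1+C\|f\|_{h^s}^2$.

Let $X(t)=\sup_j\lambda_j^{-2\sigma-1}|D_j(t)|$. Summing (5.4) twice gives
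$$|D_j(t)-D_j(t')|\lesssim_v\langle j\rangle\sum_{i=0,1}|D_i(t)-D_i(t')|+\langle j\rangle^{2\sigma+1}\|v(t)-v(t')\|_{h^s}.$$
So $X$ is finite and continuous, with $X(0)=0$.

As long as $X\le A$, Proposition 2 gives $X\le CN^{-\delta}$. Choose $N=N(A,T)$ so that this is at most $A/2$. Then (5.7) holds on all of $[0,T]$, for every solution.

Let $g_k=(K^2+k^2)^s\chi(k/J)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$ and $J\ge K$. Then $|\Delta_1g_j|\lesssim(K+|j|)^{2s-2}$ uniformly in $J$. By (5.4) and (5.7),
$$\Big|\sum_kg_k(|v_k(t)|^2-|f_k|^2)\Big|\lesssim\sum_j(K+|j|)^{2s-2}\langle j\rangle^{1-2s-\delta}\lesssim K^{-\delta}.$$
Letting $J\to\infty$ proves (1.9).

As $K\to\infty$, the sum $\sum_k(K^2+k^2)^s|f_k|^2$ tends to zero uniformly on compact subsets of $h^s$. So (1.9) gives uniformly small $h^s$ tails. With the Hölder bounds in (5.7), Arzelà–Ascoli gives:

> **Compactness.** Solutions and Galerkin solutions whose data lie in a compact subset of $h^s$ form a precompact subset of $C([0,T];h^s)$.

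The series in (1.7) converge uniformly over such a family. Hence limits of solutions, and limits of Galerkin solutions as $n\to\infty$, are solutions. A diagonal argument in $T$ gives global existence. ∎

**Persistence.** Suppose that $f$ satisfies the first condition in (5.6) with $N=8$ and some $\sigma'\in[-\frac14,-s]$. Apply Proposition 2 repeatedly, each time replacing $\sigma$ by $\max(\sigma',\sigma-\delta/2)$. After finitely many steps, every solution with datum $f$ satisfies (5.7) with $\sigma=\sigma'$.

## 6. Uniqueness

Let $v,\tilde v$ be solutions on $[0,T]$ with the same datum, and put $\xi=v-\tilde v$. Each term in the equation for $\xi_k$ has one factor $\xi$ and two factors from $v,\tilde v$, up to conjugation. We use two estimates.

First, there are $O(L\log2L)$ pairs with $0<|hl|\le L$. For fixed $k$, any two input frequencies determine $(h,l)$. By Cauchy–Schwarz, these terms and the resonant term have total modulus at most
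$$C(L\log2L)^{1/2}\sum_{|j-k|\le2L}\big(|v_j|^2+|\tilde v_j|^2\big)\cdot\max|\xi_{k'}|,\tag{6.1}$$
where the maximum is over the input frequencies that occur. The same bound holds for any subset of these terms.

Second, on any $I\subset[0,T]$, a single product has norm at most
$$C(\langle k\rangle+Q)^{14}\|\xi_{k'}\|_I.\tag{6.2}$$

### Proof of Theorem B(ii)

Let $f\in h^{1/4}$. By persistence, both solutions satisfy (5.7) with $\sigma=-1/4$.

Split the equation at $|hl|=L_k=\langle k\rangle^{2-\alpha+\delta}$. Since $2-\alpha+\delta<1$, the coefficient of $\max|\xi_{k'}|$ in (6.1) is bounded uniformly in $k$. For $|hl|>L_k$ we use (2.1), (5.2) and
$$\sum_{h,l}(\langle k\rangle+Q)^{14-\delta\rho}\lesssim1.$$

Apply this splitting first to $v$ and $\tilde v$ themselves, whose cubic products have norm $O((\langle k\rangle+Q)^{10})$. It shows that their Hölder norms are bounded uniformly in $k$. So $Y(I)=\sup_k\|\xi_k\|_I$ is finite.

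Applied to $\xi$ on $I=[t_0,t_0+\tau]$ with $\tau\le1$, the splitting gives
$$Y(I)\le\sup_k|\xi_k(t_0)|+C\tau^\gamma Y(I).$$
Hence $\xi=0$.

By compactness, the diameter in $C([0,T];h^s)$ of the set of solutions is an upper semicontinuous function of the datum. Its zero set is therefore a $G_\delta$. Intersecting over $T\in\mathbb N$ gives a $G_\delta$ containing the dense set $h^{1/4}$. Compactness and uniqueness give the convergence statement. They also give convergence of the Galerkin solutions at these data. ∎

### Exponentially irregular modulations

**Lemma 3.** Let $W$ be $\theta$-exponentially irregular, and let $p\ge0$ satisfy
$$p+\tfrac{2-\alpha}2<\theta':=\theta(\alpha-1).$$
Suppose that $\sum_{k\in J}(|v_k(t)|^2+|\tilde v_k(t)|^2)\le CN^p$ for all $t\le T$, all $N\ge1$, and all intervals $J\subset[-N,N]$ of length $N^{2-\alpha}$. Then $v=\tilde v$.

**Proof.** Let $c>0$ be such that (1.1) holds with $e^{-c|a|^\theta}$ in place of $\langle a\rangle^{-\rho}$. Choose $\zeta$ with $p+\frac{2-\alpha}2<\zeta<\theta'$. For small $\varepsilon>0$, put
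$$\chi_k=e^{-\varepsilon|k|^{\theta'}},\qquad Y(I)=\sup_k\chi_k\|\xi_k\|_I<\infty.$$
If $k'$ is an input frequency, then $|k'-k|\le2Q$, and (5.1) gives
$$\big||k'|^{\alpha-1}-|k|^{\alpha-1}\big|\lesssim Q(|k|+Q)^{\alpha-2}\lesssim|\Phi|.$$
Thus $\chi_k\le\chi_{k'}e^{C_0\varepsilon|\Phi|^\theta}$.

Let $N$ be large, and let $I=[t_0,t_0+\tau]$ with $\tau\le N^{-\zeta}$. For $|k|>N$, the polynomial bounds on solutions give
$$\chi_k\|\xi_k\|_I\le Ce^{-\varepsilon N^{\theta'}/2}.$$
For $|k|\le N$, split the equation at $|\Phi|^\theta=C_1\log N$, where $C_1=34/c$.

Below this threshold, (5.1) forces $Q\le N$ and $|hl|\lesssim N^{2-\alpha}(\log N)^{1/\theta}$. By (6.1), these terms and the resonant term contribute at most
$$CN^{-\zeta+p+(2-\alpha)/2+C_0C_1\varepsilon}(\log N)^C\,Y(I)$$
to $\chi_k\|\xi_k\|_I$. Fix $\varepsilon$ so that the power of $N$ is negative and $C_0\varepsilon\le c/2$.

By (2.1) and (6.2), the terms above the threshold contribute at most
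$$CY(I)\sum_{|\Phi|^\theta>C_1\log N}e^{-c|\Phi|^\theta/2}(N+Q)^{14}.$$
The part of this sum with $Q\le N$ is $O(N^{16-17})$. The part with $Q>N$ also tends to zero, since there $|\Phi|\gtrsim Q^{\alpha-1}$.

For large $N$, we can absorb both contributions and obtain
$$Y(I)\le2\sup_k\chi_k|\xi_k(t_0)|+Ce^{-\varepsilon N^{\theta'}/2}.$$
Iterating over $[0,T]$ gives
$$\sup_{k,t}\chi_k|\xi_k(t)|\le C\,2^{TN^\zeta}e^{-\varepsilon N^{\theta'}/2}.$$
This tends to zero as $N\to\infty$, because $\zeta<\theta'$. ∎

**Proof of Theorem B(iii).** Every solution in $C([0,T];h^s)$ satisfies the hypothesis of Lemma 3 with $p=-2s$. Existence and continuity follow from (i) and (ii). ∎

**Proof of Theorem B(iv).** Every $\rho$ is now available, so we may take $\delta$ as small as we like. Choose it so that $3\sigma_0+\frac52\delta<\theta$.

Persistence with $\sigma'=\sigma_0+\frac12$ gives $|D_j(t)|\lesssim\lambda_j^q$ for $q=2\sigma_0+2-\delta$. Suppose more generally that this bound holds for some $q\in[2\sigma_0,2\sigma_0+2-\delta]$. For large $\lambda=\lambda_{j_0}$ and $R\le\lambda/4$, (5.5) gives
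$$P_t(j_0,R)\lesssim\lambda^{2\sigma_0}R^2+\lambda^q.$$
The quotient $P_t(j_0,R)/R$ is nondecreasing in $R$. Comparing $R$ with $\lceil\lambda^{q/2-\sigma_0}\rceil\le\lambda/4$, we get
$$P_t(j_0,R)\lesssim\lambda^{2\sigma_0}R^2+\lambda^{\sigma_0+q/2}R.\tag{6.3}$$

Thus (5.10) holds with $a=\lambda^{2\sigma_0+\delta}$ and $B=C\lambda^{q-\delta}$. Since $L=\lceil\lambda^\delta\rceil$, estimate (5.11) lets us replace $q$ by $\max(q-\delta,4\sigma_0+5\delta)$. After finitely many steps, $q=4\sigma_0+5\delta$. Now (6.3) with $R=1$ gives
$$|v_j(t)|^2\lesssim\langle j\rangle^{3\sigma_0+5\delta/2}$$
for every solution. Lemma 3 gives uniqueness.

White noise almost surely satisfies $|f_k|\lesssim\langle k\rangle^{\sigma_0}$ for every $\sigma_0>0$. Each Galerkin system is Hamiltonian and conserves the $\ell^2$ norm, so it preserves the standard Gaussian measure. The Galerkin solutions converge almost surely in $C([0,T];h^{-1})$. Hence $v(t)$ has the law of white noise. So does $u(t)$, since the Gaussian law is invariant under rotation of each coefficient. ∎
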